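\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}
\usetikzlibrary{arrows,automata}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\As}{\mathcal{A}^{\star}}
\newcommand{\Prod}{\mathcal{P}}
\newcommand{\Imp}{\mathcal{I}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tioco}{\mathbf{tioco}}
\newcommand{\Traces}{\mathsf{Traces}}
\newcommand{\pref}{\mathsf{pref}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Inv}{\mathsf{Inv}}
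\newcommand{\Est}{\mathsf{Est}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\width}{\mathsf{width}}
\newcommand{\None}{\mathbf{None}}
\newcommand{\Inconc}{\mathbf{Inconc}}
\newcommand{\Pass}{\mathbf{Pass}}
\newcommand{\Fail}{\mathbf{Fail}}

\begin{document}

\title[Exhaustive off-line testing for all timed automata]
{Exhaustive Off-line Test Generation for All Timed Automata,
with Optimal Numbers of Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertrand, J\'eron, Stainer and Krichen generate sound test cases off-line from
non-deterministic timed automata with inputs and outputs (TAIOs). They prove
strictness, precision and exhaustiveness when the specification is determinized
exactly. This article obtains all four properties for every TAIO, including
those with cycles of internal actions that reset clocks. For each test purpose
and each bound on the length and duration of a test, we compute a sound, strict
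and precise test case which has the fewest clocks among all test cases with the
same verdicts. The test cases generated without a purpose form an exhaustive
suite. We then determine the exact price of exhaustiveness. To detect the faults
that appear within $n$ observations, the number of clocks that is sufficient,
and in the worst case necessary, is $\lfloor(2n+2)/3\rfloor$ for sound test
cases, $n$ for sound and strict ones, and $1$ if their constants may be
rational. The lower bounds hold for a single specification with two locations
and one clock.
\end{abstract}

\maketitle

\section*{Introduction}

A conformance test compares a running system, whose code is hidden, with a model.
For real-time systems the model is usually a \emph{timed automaton with inputs
and outputs} (TAIO), a variant of the automata of Alur and Dill~\cite{AD94}.
Correctness is expressed by the relation $\tioco$~\cite{KT09}: after a specified
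behavior, the system may only produce specified outputs and delays.
Specifications are often non-deterministic and have internal actions, whereas a
tester has to draw a definite conclusion from what it observes. Since timed
automata cannot always be determinized, two approaches have developed.
\begin{itemize}
\item An \emph{on-line} tester computes the possible states of the specification
during the execution~\cite{KT09,LMN04}. This works for every TAIO, but the
computation has to keep up with the system under test.
\item An \emph{off-line} tester is a deterministic TAIO computed in advance. It
reacts by taking a single edge, but it has only finitely many clocks with which
to remember the past.
\end{itemize}

The reference result on off-line generation is due to Bertrand, J\'eron, Stainer
and Krichen~\cite{BJSK12}. They determinize approximately, by means of a
game~\cite{BSJK15}, the product of the specification with a test purpose. The
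resulting test case is always \emph{sound}: it never blames a correct system. If
the determinization is exact, it is also \emph{strict} (it reports the errors it
witnesses) and \emph{precise} (it passes exactly the traces that satisfy the
purpose). If the specification is exactly determinized and repeatedly observable,
the generated test cases are \emph{exhaustive}: every incorrect system may fail
one of them. The authors indicate how to extend this last statement to
specifications whose internal actions reset no clock.

Later work also restricts the specification. The test strategies of Henry,
J\'eron and Markey~\cite{HJM18} assume an exact determinization. The bounded
determinization of Lorber, Rosenmann, Ni\v{c}kovi\'c and Aichernig~\cite{LRNA15}
allows internal resets, but excludes cycles of internal actions. To our
knowledge, no off-line method with the four properties covers all TAIOs, and the
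number of clocks that such a method needs has not been determined.

\subsection*{Contribution}
We keep the model and the four properties of~\cite{BJSK12} and remove the
hypotheses on the specification. For every TAIO, every test purpose and every
\emph{horizon} of $n$ actions and $T$ time units, we compute a sound, strict and
precise test case that follows the purpose up to the horizon
(Theorem~\ref{thm:main}). Its number of clocks is the minimum possible for its
verdicts. The test cases generated without a purpose form an exhaustive suite
(Theorem~\ref{thm:exh}). A variant with prescribed resources produces test cases
with cycles, which have the same three properties and go on as long as their
memory suffices (Theorem~\ref{thm:cycles}).

One would like to dispense with the horizon, or at least to bound the number of
clocks. We prove that neither is possible, and we compute the exact cost
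(Theorem~\ref{thm:cost}). Faults that appear within $n$ observations need
$\lfloor(2n+2)/3\rfloor$ clocks in the worst case, and strictness raises this
number to $n$. The cost is tied to the use of integer constants: with rational
constants, every TAIO has a sound, strict and exhaustive suite of one-clock test
cases.

The method is to work on traces instead of approximating the states of the
specification. Its main tool, invariance under timed automorphisms, comes from
Boja\'nczyk and Lasota~\cite{BL12} and from Clemente, Lasota and
Pi\'orkowski~\cite{CLP20}.

\subsection*{Outline}
Section~\ref{sec:model} presents TAIOs and their symmetries, and
Section~\ref{sec:conf} the testing theory. Section~\ref{sec:det} turns a
prescription of verdicts into a test case with the fewest clocks.
Section~\ref{sec:gen} applies this to test generation. Section~\ref{sec:cost}
proves the exact bounds, and Section~\ref{sec:discuss} discusses limits and
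related work.

\section{Timed automata with inputs/outputs and their symmetries}
\label{sec:model}

\subsection{The model and its traces}

\begin{defi}[TAIO]
A \emph{TAIO} is a tuple
$\A=(L,\ell_0,\Sigma_?,\Sigma_!,\Sigma_\tau,X,M,\Inv,E)$ where:
\begin{itemize}
\item $L$ is a finite set of locations and $\ell_0\in L$ is initial;
\item $\Sigma_?$, $\Sigma_!$, $\Sigma_\tau$ are disjoint finite sets of inputs,
outputs and internal actions, and $\Sigma_{obs}=\Sigma_?\cup\Sigma_!$;
\item $X$ is a finite set of clocks and $M\in\NN$ is the maximal constant;
\item each invariant $\Inv(\ell)$ is a conjunction of constraints $x<c$ or
$x\le c$;
\item $E$ is a finite set of edges $(\ell,\gamma,a,X',\ell')$, with an action
$a$, a set $X'\subseteq X$ of clocks to reset, and a guard $\gamma$ which is a
conjunction of constraints $x\sim c$ with ${\sim}\in\{<,\le,=,\ge,>\}$.
\end{itemize}
All constants $c$ belong to $\{0,\dots,M\}$.
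\end{defi}

The semantics is the usual one. A state is a location with a clock valuation
that satisfies its invariant. Runs start in $\ell_0$ with all clocks at zero,
which we assume to be a state. They alternate delays with edges whose guards
hold.

We record the \emph{dates} of events rather than the delays between them, and let
a run start at any real date. A \emph{history} is a sequence
\[
h=t_0\,(a_1,t_1)\cdots(a_m,t_m),\qquad t_0\le t_1\le\dots\le t_m,\quad
a_i\in\Sigma_{obs}.
\]
Its dates are $t_0,\dots,t_m$. We write $|h|=m$, $\last(h)=t_m$, and $h_i$ for
the history formed by the first $i$ actions. A \emph{trace} $h\cdot t$ is a
history followed by a final date $t\ge\last(h)$, and its \emph{duration} is
$t-t_0$. We also write $h$ for the trace $h\cdot\last(h)$. The prefixes of
$h\cdot t$ are the traces $h_i\cdot s$ with $t_i\le s\le t_{i+1}$, where
$t_{m+1}=t$. A \emph{continuation} of $h$ is a word
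$w=(b_1,s_1)\cdots(b_j,s_j)\cdot s$, with $j\ge0$, such that $hw$ is a trace.

The trace of a run consists of its starting date, its dated observable actions
and its final date. The set $\Traces(\A)$ of traces of runs is closed under
prefixes. For $F\subseteq L$, $\Traces_F(\A)$ is the set of traces of runs that
end in $F$. A clock that has not been reset is considered last reset at $t_0$.

A TAIO is \emph{deterministic} if each of its traces leads to a single state. It
is \emph{input-complete} in a state if every input is enabled there. It is
\emph{non-blocking} if from every reachable state any amount of time can elapse
along a run without inputs.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[->,>=stealth,auto,semithick,node distance=5cm]
\node[state,initial,initial text=] (A) {$\ell_0$};
\node[state] (B) [right of=A] {$\ell_1$};
\path (A) edge [loop above] node {$a!$} (A)
      (A) edge [loop below] node {$a!,\{x\}$} (A)
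      (A) edge node {$x=1$, $a!$ or $b!$} (B)
      (B) edge [loop above] node {$a!$ or $b!$} (B);
\end{tikzpicture}
\end{center}
\caption{The specification $\As$.}\label{fig:spec}
\end{figure}

\begin{exa}\label{ex:spec}
The TAIO $\As$ of Figure~\ref{fig:spec} is a variant of the classical
non-determinizable automaton of~\cite{AD94}. It has outputs $a,b$, and no inputs,
internal actions or invariants. Every trace without $b$ belongs to
$\Traces(\As)$. If the only $b$ in $h$ is its last action, then
$h\cdot t\in\Traces(\As)$ if and only if two dates of $h$ are at distance
exactly~$1$.
\end{exa}

\subsection{Timed automorphisms}
An \emph{automorphism} is an increasing bijection $\pi:\RR\to\RR$ such that
$\pi(t+1)=\pi(t)+1$ for all $t$~\cite{BL12,CLP20}. It acts on histories, traces,
continuations and runs by moving their dates. It \emph{fixes} a set $R$ if
$\pi(r)=r$ for all $r\in R$. A set of traces is \emph{invariant} if it is closed
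under automorphisms. The \emph{phase} of a date is its class in $\RR/\ZZ$.

\begin{lem}\label{lem:aut}
\begin{enumerate}
\item The image of a run under an automorphism is a run with the same edges.
\item An automorphism maps $(t_0,\dots,t_m)$ to $(t'_0,\dots,t'_m)$ if and only if
the two tuples satisfy the same constraints $t_i-t_j\le c$, $c\in\ZZ$. Every
orbit of traces contains a trace with rational dates and $t_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A clock last reset at date $r$ satisfies $x\sim c$ at date $s$ if and only if
$s\sim r+c$, that is, $\pi(s)\sim\pi(r)+c$. This proves (1) and the direct
implication of (2). Conversely, if the tuples satisfy the same constraints, the
map $t_i+c\mapsto t'_i+c$ ($c\in\ZZ$) is well defined and increasing, and linear
interpolation extends it to an automorphism. For the last claim, translate $t_0$
to $0$ and replace the non-zero fractional parts by rationals of $(0,1)$ in the
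same order.
\end{proof}

For a finite set $R$ of dates, the \emph{$R$-cells} are the points of $R+\ZZ$ and
the open intervals between consecutive such points. The only $\emptyset$-cell is
$\RR$. By Lemma~\ref{lem:aut}, two dates lie in the same $R$-cell if and only if
an automorphism fixing $R$ maps one to the other.

\subsection{Definability}
By \emph{formula} we mean a first-order formula over $(\RR,\ZZ,0,1,+,\le)$. This
theory is decidable, and the subsets of $\NN$ that it defines are effectively
ultimately periodic~\cite{Wei99,BJW05}. We use the following result.

\begin{thm}[\cite{CJ99}, {\cite[Theorem~1]{FQSW20}}]\label{thm:CJ}
Given a timed automaton without invariants and locations $\ell,\ell'$, one can
compute a formula $\varphi(v,v')$ which holds exactly when $(\ell',v')$ is
reachable from $(\ell,v)$.
\end{thm}

A set of traces is \emph{definable} if, for each word $a_1\cdots a_m$, one can
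compute a formula describing the dates of its traces with these actions.

\begin{lem}\label{lem:def}
The sets $\Traces(\A)$, $\Traces_F(\A)$ and $\pref(\Traces_F(\A))$ are invariant
and definable.
\end{lem}

\begin{proof}
Invariance follows from Lemma~\ref{lem:aut}(1). Location invariants are upper
bounds, so it is enough to check them when a location is left and at the end of
the run. Add a clock that is never reset, in order to measure durations. Applied
to the internal edges, Theorem~\ref{thm:CJ} describes what can happen between two
observable actions. Composing $m+1$ such formulas with the observable edges
describes the states reached by a trace with $m$ actions. Applied to all edges,
it describes the states from which $F$ is reachable.
\end{proof}

\section{Conformance testing theory}
\label{sec:conf}

The notions of this section are those of~\cite{KT09,BJSK12}, written with dates.
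Unless stated otherwise, inputs and outputs are those of the specification $\A$.

\begin{defi}[Implementation, fault, conformance]
An \emph{implementation} is a non-blocking TAIO $\Imp$ with the inputs and
outputs of $\A$, input-complete in all its reachable states. A \emph{fault} is a
trace outside $\Traces(\A)$ of one of the forms
\begin{itemize}
\item $h\cdot t$, with $h\in\Traces(\A)$ (a forbidden delay);
\item $h(a,t)$, with $a\in\Sigma_!$ and $h\cdot t\in\Traces(\A)$ (a forbidden
output).
\end{itemize}
In both cases its \emph{depth} is $|h|+1$. We write $\Imp\;\tioco\;\A$ if no trace
of $\Imp$ is a fault.
\end{defi}

This is the usual inclusion of outputs and delays after each trace of $\A$. By
Lemma~\ref{lem:def}, the set of faults is invariant and definable.

\begin{defi}[Test case]
A \emph{test case} $\TC$ is a deterministic, non-blocking TAIO without internal
actions, in which the inputs and outputs of $\A$ are exchanged, together with a
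partition of its states into $\None$, $\Inconc$, $\Pass$ and $\Fail$. Every output
of $\A$ must be enabled in every $\None$ state. The \emph{verdict} of a trace of
$\TC$ is the class of the state it reaches. A \emph{test suite} is a set of test
cases.
\end{defi}

An implementation \emph{fails} $\TC$ if one of its traces is a trace of $\TC$
with verdict $\Fail$. In practice a test stops at its first verdict, so we also
use a stronger notion: $\TC$ \emph{rejects} a trace $\sigma$ if $\sigma$ has
verdict $\Fail$ and all its prefixes have verdict $\None$ or $\Fail$.

A \emph{test purpose} is a complete timed automaton with accepting trap
locations, which observes the actions and clocks of $\A$ and may have clocks of
its own. We only need the following fact from~\cite[Section~4]{BJSK12}: its
product with $\A$ is a computable TAIO $\Prod$, with
$\Traces(\Prod)=\Traces(\A)$ and with a set $F$ of accepting locations. We put
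\[
\Acc=\Traces_F(\Prod),\qquad K=\pref(\Acc).
\]
Thus $K$ contains the traces from which the purpose can be satisfied. We also
generate test cases \emph{without a purpose}, in which case $\Prod=\A$,
$\Acc=\emptyset$ and $K=\Traces(\A)$. In both cases $\Acc$ and $K$ are invariant
and definable, and $\Acc\subseteq K\subseteq\Traces(\A)$.

\begin{defi}[Properties]
A test case $\TC$ is
\begin{itemize}
\item \emph{sound} if no conformant implementation fails it;
\item \emph{strict} if an implementation fails it whenever some fault is a trace
of both;
\item \emph{precise} if a trace of $\TC$ has verdict $\Pass$ exactly when it
belongs to $\Acc$.
\end{itemize}
A test suite is \emph{exhaustive} if every non-conformant implementation fails
one of its test cases.
\end{defi}

\section{Exact determinization with the fewest clocks}
\label{sec:det}

In this section the desired verdicts are given as a function of the trace. We
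identify the dates that a tester has to remember, and build a test case that
remembers nothing else.

\subsection{Verdict functions and supports}

\begin{defi}[Verdict function]
A \emph{verdict function} is a map $V$ from traces to
$\{\None,\Inconc,\Pass,\Fail,\bot\}$ such that:
\begin{enumerate}
\item[(V1)] $V(\pi\sigma)=V(\sigma)$ for every automorphism $\pi$;
\item[(V2)] $V(h\cdot t)=\bot$ if and only if $V(h)=\bot$, and $V(h)\ne\bot$ when
$|h|=0$;
\item[(V3)] $V(h(a,t))\neq\bot$ implies $V(h\cdot t)=\None$, and the converse
holds for $a\in\Sigma_!$.
\end{enumerate}
It has \emph{horizon} $(n,T)\in\NN^2$ if every trace with value $\None$ has fewer
than $n$ actions and duration at most $T$. It is \emph{definable} if the preimage
of each value is. A test case \emph{realizes} $V$ if its traces are the $\sigma$
with $V(\sigma)\ne\bot$ and each of them has verdict $V(\sigma)$.
\end{defi}

\begin{defi}[Support, essential phase]
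A finite set $R$ of dates \emph{supports} a history $h$ if $V(hw)=V(h\,\pi w)$
whenever $\pi$ fixes $R$ and both $w$ and $\pi w$ are continuations of $h$.

Let $w^{p,\varepsilon}$ be obtained from $w$ by adding $\varepsilon$ to each of its
dates of phase $p$. The phase $p$ is \emph{essential} for $h$ if there is a
continuation $w$ of $h$ such that, for some $\varepsilon\neq0$ arbitrarily close to
$0$, $w^{p,\varepsilon}$ is a continuation of $h$ and
$V(hw^{p,\varepsilon})\ne V(hw)$. The \emph{width} of $V$ is the supremum over $h$
of the number of essential phases.
\end{defi}

The third item below is a variant of the least support lemma of~\cite{CLP20}.
Here the date of the last action need not belong to a support, which matters for
an exact count of clocks.

\begin{lem}\label{lem:supp}
\begin{enumerate}
\item The dates of $h$ support $h$.
\item If $R$ supports $h$, then $R\cup\{t\}$ supports $h(a,t)$.
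\item $R$ supports $h$ if and only if it contains a date of each essential phase
of $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from (V1). For (2), an automorphism that fixes $R\cup\{t\}$ maps
the continuation $(a,t)w$ of $h$ to $(a,t)\,\pi w$.

For (3), suppose first that $R$ supports $h$ and has no date of phase $p$. For
small $\varepsilon$, Lemma~\ref{lem:aut}(2) gives an automorphism that fixes $R$
and maps $w$ to $w^{p,\varepsilon}$. Hence $p$ is not essential.

Conversely, suppose that $R$ contains a date of each essential phase. Let $\pi$
fix $R$, and let $w$ and $\pi w$ be continuations of $h$. For $\lambda\in[0,1]$,
the map $\pi_\lambda=(1-\lambda)\,\mathrm{id}+\lambda\pi$ is an automorphism
fixing $R$. The word $w_\lambda=\pi_\lambda w$ is a continuation of $h$, because
its first date lies between those of $w$ and $\pi w$. It suffices to show that
$\lambda\mapsto V(hw_\lambda)$ is locally constant.

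Fix $\lambda$, and let $\eta\in(0,1]$ be a lower bound on the distances in
$\RR/\ZZ$ between distinct phases of $hw_\lambda$. For $\mu$ close to $\lambda$,
$w_\mu$ is obtained from $w_\lambda$ by adding to all dates of phase $p$ a number
$\varepsilon_p$ with $|\varepsilon_p|<\eta/2$. Moreover $\varepsilon_p=0$ when $p$
is essential, since $\pi_\lambda$ and $\pi_\mu$ fix $R+\ZZ$. Perform these shifts
one phase at a time, and consider a step from $u$ to $u^{p,\varepsilon_p}$ with
$\varepsilon_p\ne0$.

For $0<\theta\le1$, the word $u^{p,\theta\varepsilon_p}$ is a continuation of $h$.
Indeed its dates are still ordered, and the first one lies between those of
$w_\lambda$ and $w_\mu$. By the choice of $\eta$, the traces
$hu^{p,\theta\varepsilon_p}$ satisfy the same difference constraints for all these
$\theta$, so $V$ takes a single value on them. As $\theta$ can be arbitrarily
small and $p$ is not essential, this value is $V(hu)$. Hence
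$V(hw_\mu)=V(hw_\lambda)$.
\end{proof}

If $V$ has horizon $(n,T)$, then $V(h)=\bot$ for $|h|>n$, and the empty set
supports every $h$ with $V(h)=\bot$. Therefore $\width(V)\le n+1$.

\subsection{From verdict functions to test cases}

\begin{thm}\label{thm:real}
Let $V$ be a verdict function with horizon $(n,T)$. Every test case that realizes
$V$ has at least $\width(V)$ clocks. Some test case with $\width(V)$ clocks and
constants at most $T$ realizes $V$, and it can be computed if $V$ is definable.
\end{thm}

The test case is a tree of sample histories. During an execution, an automorphism
matches the current sample with the observed history, and one clock is kept for
each essential phase.

\begin{proof}
\textbf{Lower bound.}
Let $\TC$ realize $V$ and let $V(h)\ne\bot$. Let $R$ be the set of dates at which
the clocks were last reset along a run of $\TC$ on $h$. We show that $R$ supports
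$h$, which by Lemma~\ref{lem:supp}(3) gives the bound. Let $\pi$ fix $R$, and let
$w,\pi w$ be continuations of $h$. By Lemma~\ref{lem:aut}(1), the histories $h$
and $\pi h$ lead to the same location with the same reset dates. Now $\pi w$ is a
continuation of both, and at its first date the two runs are in the same state.
Hence $V(h\,\pi w)=V(\pi h\,\pi w)=V(hw)$.

\smallskip
\textbf{Construction.}
Each location is a history $h$ with rational dates, $t_0=0$ and $V(h)\ne\bot$. It
comes with a support $R_h$ made of dates of $h$, and with distinct clocks $x_r$
for $r\in R_h$. The initial location is the history without actions, with a
smallest support included in $\{0\}$. All invariants are true.

Let $h$ be a location and let $C$ be an $R_h$-cell that meets
$[\last(h),\infty)$. Choose a rational $t_C\ge\last(h)$ in $C$. Let $\gamma_C$ be
the conjunction, over $r\in R_h$, of the constraint $x_r=c$ or $c<x_r<c+1$ that
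the value $t_C-r$ satisfies. Distinct cells have disjoint guards. The states of
$h$ that satisfy $\gamma_C$ receive the verdict $V(h\cdot t_C)$. States that
satisfy no $\gamma_C$ receive $\Inconc$.

For each $a$ with $V(h(a,t_C))\ne\bot$, add the location $h'=h(a,t_C)$ and an edge
from $h$ to $h'$ with guard $\gamma_C$ and action $a$. Let $R_{h'}$ be a smallest
support of $h'$ included in $R_h\cup\{t_C\}$. By Lemma~\ref{lem:supp} it exists
and has exactly one date per essential phase of $h'$. The dates inherited from
$R_h$ keep their clocks. If $t_C\in R_{h'}\setminus R_h$, it receives a clock that
the other dates of $R_{h'}$ do not use, and the edge resets this clock.

By (V3), an edge is created only if $|h|<n$ and $t_C\le T$. So the automaton is
finite and its guards have constants at most $T$. It needs at most $\width(V)$
clocks. It is deterministic and non-blocking, and by (V3) all outputs of $\A$ are
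enabled in its $\None$ states. It is therefore a test case.

\smallskip
\textbf{Correctness.}
We prove by induction on a history $g$ that the automaton reads $g$ if and only
if $V(g)\ne\bot$, and that it then reaches a location $h$ for which some
automorphism $\pi$ satisfies:
\begin{enumerate}
\item[(i)] $\pi(\last(h))=\last(g)$;
\item[(ii)] for $r\in R_h$, the clock $x_r$ was last reset at date $\pi(r)$;
\item[(iii)] $V(g\,\pi w)=V(hw)$ for every continuation $w$ of $h$.
\end{enumerate}
For $|g|=0$, take a translation. If $V(g)=\bot$, then $V$ is $\bot$ on all
extensions of $g$, and the automaton reads none of them. So assume (i)--(iii),
and let $s\ge\last(g)$. The date $\pi^{-1}(s)\ge\last(h)$ lies in some $R_h$-cell
$C$, and by (ii) the clocks satisfy $\gamma_C$ at date $s$. Let $\rho$ fix $R_h$
and map $t_C$ to $\pi^{-1}(s)$, and put $\pi'=\pi\rho$. If $w$ is a continuation
of $h$ with first date $t_C$, then so is $\rho w$ with first date $\pi^{-1}(s)$.
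By (iii) and because $R_h$ supports $h$,
\begin{equation}\label{eq:step}
V(g\,\pi'w)=V(h\,\rho w)=V(hw).
\end{equation}
For the continuation without actions, \eqref{eq:step} reads
$V(g\cdot s)=V(h\cdot t_C)$, so the verdict of $g\cdot s$ is correct. For
continuations that begin with $(a,t_C)$, it shows that the edge labeled $a$ exists
if and only if $V(g(a,s))\ne\bot$, and that $\pi'$ satisfies (iii) for $g(a,s)$
and $h(a,t_C)$. Conditions (i) and (ii) hold because $\pi'(t_C)=s$ and $\pi'$
agrees with $\pi$ on $R_h$.

\smallskip
\textbf{Effectiveness.}
Let $V$ be definable and let $h$ have rational dates. Only continuations with at
most $n$ actions matter in the definition of a support, and by
Lemma~\ref{lem:aut}(2) a formula expresses that an automorphism fixing $R$ maps
$w$ to $w'$. So it is decidable whether a set of dates of $h$ supports $h$, and
the locations and edges can be computed. If $R_h\ne\emptyset$, the cells used at
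$h$ form finitely many families $(C+c)_{c\in\NN}$. In each family, the set of $c$
with a given verdict is defined by a formula, so it is effectively ultimately
periodic. This gives a finite description of the partition of states.
\end{proof}

\section{Off-line test case generation}
\label{sec:gen}

\subsection{Principle of test generation}
Fix a specification $\A$ and possibly a test purpose, with $\Acc$ and $K$ as in
Section~\ref{sec:conf}. We first choose the traces on which the test should go on.
This choice determines all the verdicts.

\begin{defi}[Scope]
A \emph{scope} is an invariant set $Z\subseteq K\setminus\Acc$. A history
$h=t_0(a_1,t_1)\cdots(a_m,t_m)$ is \emph{admitted} if, for $1\le i\le m$, we have
$h_{i-1}\cdot t_i\in Z$ and, when $a_i$ is an input, $h_i\in K$. We put
$V_Z(h\cdot t)=\bot$ if $h$ is not admitted, and otherwise
\[
V_Z(h\cdot t)=
\begin{cases}
\Fail&\text{if }h\cdot t\notin\Traces(\A),\\
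\Pass&\text{if }h\cdot t\in\Acc,\\
\None&\text{if }h\cdot t\in Z,\\
\Inconc&\text{otherwise.}
\end{cases}
\]
\end{defi}

Conditions (V1)--(V3) are immediate, and $V_Z$ is definable if $Z$ is. The
condition on inputs performs the selection of~\cite{BJSK12}: the tester never
sends an input that makes the purpose unreachable.

For $n,T\ge1$, let $Z_{n,T}$ be the set of traces in $K\setminus\Acc$ with fewer
than $n$ actions and duration at most $T$. This is a definable scope, and
$V_{Z_{n,T}}$ has horizon $(n,T)$. The generated test case $\TC_{n,T}$ is the one
that Theorem~\ref{thm:real} computes for this function. It answers $\Inconc$ only
when the purpose is unreachable or the horizon has been reached.

\begin{exa}
Take $\As$ without a purpose and $T=2$. Let $h$ consist of $n-1$ actions $a$ at
distinct dates of $(t_0,t_0+1)$. An output $b$ is allowed at each date $t_j+1$ and
forbidden at nearby dates. All $n$ phases of $h$ are thus essential.
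\end{exa}

\subsection*{Complexity}
A location with outgoing edges has $|R_h|\le n$, so at most $2nT+3$ of its cells
meet $[0,T]$. Hence $\TC_{n,T}$ has at most $(|\Sigma_{obs}|(2nT+3)+1)^n$
locations, whatever the size of $\A$. If $n+1$ clocks are acceptable, one may take
for $R_h$ all dates of $h$ and for $t_C$ the midpoint of $C$. The edges and the
verdicts up to date $T$ then only require reachability queries in the product of
$\Prod$ with one trace with dyadic dates, each solvable in polynomial
space~\cite{AD94}.

\subsection{Test suite properties}

\begin{prop}\label{prop:scope}
For every scope $Z$, a test case that realizes $V_Z$ is sound, strict and precise.
\end{prop}

\begin{proof}
\textbf{Soundness.} We show that a trace $h\cdot t$ with verdict $\Fail$ has a
prefix that is a fault. If $h\in\Traces(\A)$, then $h\cdot t$ is itself a fault.
Otherwise $h=g(a,s)$ for some $g$, and $g\cdot s\in Z\subseteq\Traces(\A)$ because
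$h$ is admitted. The action $a$ is not an input, since $h\notin K$. So $h$ is a
fault.

\textbf{Strictness.} A fault is not in $\Traces(\A)$. If it is a trace of the test
case, its verdict is therefore $\Fail$.

\textbf{Precision.} This holds by definition, as $\Acc\subseteq\Traces(\A)$.
\end{proof}

\begin{thm}\label{thm:main}
For every TAIO $\A$, with or without a test purpose, and all $n,T\ge1$, the test
case $\TC_{n,T}$ is computable and has the following properties.
\begin{enumerate}
\item It is sound, strict and precise.
\item Every trace of $\Acc$ with fewer than $n$ actions and duration at most $T$
has a prefix with verdict $\Pass$, reached through verdicts $\None$ and $\Pass$
only.
\item Without a purpose, it rejects every fault of depth at most $n$ and duration
at most $T$.
\item No test case with the same traces and verdicts has fewer clocks. It has at
most $n+1$ clocks, and at most $n$ without a purpose. Its guards have constants at
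most $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $Z=Z_{n,T}$. Item (1) is Proposition~\ref{prop:scope}.

For (2), let $h\cdot t$ be the trace, put $t_{|h|+1}=t$, and let $i$ be least such
that $h_i\cdot t_{i+1}\in\Acc$. All prefixes of $h\cdot t$ are in $K$ and within
the horizon, so each is in $Z$ or in $\Acc$. It follows that $h_i$ is admitted,
that $h_i\cdot t_{i+1}$ has verdict $\Pass$, and that its prefixes have verdict
$\None$ or $\Pass$.

For (3), a prefix of the fault that belongs to $\Traces(\A)$ has fewer than $n$
actions, so it lies in $Z$. Hence the history of the fault is admitted, these
prefixes have verdict $\None$, and the others have verdict $\Fail$.

Item (4) follows from Theorem~\ref{thm:real}, except for the bound without a
purpose. For this we use the following observation, valid for any scope.
\begin{quote}
$(*)$\quad Without a purpose, a history $h$ such that no trace $h\cdot t$ is in
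the scope has at most one essential phase.
\end{quote}
Indeed, we may assume that $h$ is admitted. Every continuation with an action has
value $\bot$. Since $\Traces(\A)$ is closed under prefixes, either $V_Z(h\cdot t)$
is constant in $t$, or there is a date $d$ such that it is $\Inconc$ for $t<d$ and
$\Fail$ for $t>d$. So $\emptyset$ or $\{d\}$ supports $h$. Now $(*)$ applies when
$|h|\ge n$, and the other histories have at most $n$ dates.
\end{proof}

Recall that $\A$ is \emph{repeatedly observable} if from every state some run
performs an observable action.

\begin{thm}[Exhaustiveness]\label{thm:exh}
For every TAIO $\A$, the test cases $\TC_{n,n}$, $n\ge1$, generated without a
purpose form a sound, strict and exhaustive suite. If $\A$ is repeatedly
observable, the test cases generated from test purposes are also exhaustive.
\end{thm}

\begin{proof}
A non-conformant implementation has a fault among its traces. By
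Theorem~\ref{thm:main}(3), $\TC_{n,n}$ rejects this fault for $n$ large enough.

For the second claim, take the purpose that counts observable actions and accepts
at the $n$th. If $\A$ is repeatedly observable, then $K=\Traces(\A)$ and $\Acc$
consists of the traces of $\A$ with at least $n$ actions. So $Z_{n,n}$, the
admitted histories and the failed traces are the same as without a purpose.
\end{proof}

\subsection*{Discussion}
Generation without a purpose is needed for specifications that are not repeatedly
observable. If $\A$ has an output but no edge, then $K\setminus\Acc$ is empty for
every purpose, and a test guided by a purpose stops immediately.

When exact determinization is possible, our test cases use at most one additional
clock. Suppose that a deterministic TAIO with $k$ clocks and no internal action
has the traces of $\A$ and accepts $\Acc$ by a set of locations. Apply the
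lower-bound argument of Theorem~\ref{thm:real} to this automaton. It shows that
every admitted history in $\Traces(\A)$ is supported by $t_0$ and the $k$ reset
dates. So $\TC_{n,T}$ has at most $k+1$ clocks for every horizon.

Without a purpose, each location has at most one deadline beyond the horizon, so
the verdict sets are finite unions of zones. With a purpose, the periodic sets of
Theorem~\ref{thm:real} cannot be avoided, as the next example shows.

\begin{exa}
Let $\A$ have one clock, one output $a$ and no input. In its initial location it
has two loops on $a$, one of which resets $x$, and an internal loop that resets
$x$ when $x=1$. An internal edge $\tau$ with guard $x=1$ leads to a location with
invariant $x\le1$ and no edge. The purpose accepts once $\tau$ has occurred. Then
$h\cdot t\in\Acc$ if and only if $t-t_i$ is a positive integer for some date $t_i$
of $h$.

A test case cannot prevent time from passing here. If it is precise, it therefore
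answers $\Pass$ in its initial location exactly after the positive integer
delays. The example also attains the bound $n+1$: after $n$ actions at distinct
dates of $(t_0,t_0+1)$, all $n+1$ phases are essential.
\end{exa}

\subsection{Test cases with cycles}
The test cases $\TC_{n,T}$ are trees. We now fix resources $k,M\ge1$ instead of a
horizon, and let the test continue as long as it can remember the possible states
of $\Prod$.

Let $M_\Prod$ be the maximal constant of $\Prod$. The \emph{estimate} $\Est(h)$ is
the set of pairs $(\ell,r)$ given by the runs of $\Prod$ with trace $h$. Here
$\ell$ is the final location, and $r(x)$ is the date of the last reset of $x$,
replaced by $-\infty$ if it is smaller than $\last(h)-M_\Prod$. The pair
$(\last(h),\Est(h))$ determines $\Est(h(a,t))$. It also determines for which $w$
the trace $hw$ lies in $\Traces(\A)$, in $\Acc$ and in $K$. By
Lemma~\ref{lem:aut}(1), these dependencies commute with automorphisms.

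The \emph{memory} $\Mem(h)$ is $\{t_0\}$ if $|h|=0$. The set $\Mem(h(a,t))$ is
obtained from $\Mem(h)\cup\{t\}$ by examining the dates other than $t$, oldest
first. A date is deleted if every automorphism that fixes the other remaining
dates maps $\Est(h(a,t))$ onto itself. By induction, $\max\Mem(h)=\last(h)$, every
automorphism fixing $\Mem(h)$ preserves $\Est(h)$, and
$\Mem(\pi h)=\pi\Mem(h)$. Hence
\[
Y_{k,M}=\{\,h\cdot t\in K\setminus\Acc \mid
|\Mem(h)|\le k\text{ and }\Mem(h)\subseteq[t-M,t]\,\}
\]
is a scope. It contains $Z_{k,M}$.

\begin{thm}\label{thm:cycles}
For every TAIO, with or without a test purpose, one can compute a test case with
at most $k+1$ clocks, and constants at most $M$ in its guards, that realizes
$V_{Y_{k,M}}$. It is sound, strict and precise.
\end{thm}

\begin{proof}
Write $V=V_{Y_{k,M}}$. For admitted $h$, the map $w\mapsto V(hw)$ is determined by
$(\Est(h),\Mem(h))$, in a way that commutes with automorphisms. In particular
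$\Mem(h)$ supports $h$. Run the construction of Theorem~\ref{thm:real} with
$R_h=\Mem(h)$. An edge is created only if $h\cdot t_C\in Y_{k,M}$. So each location
has finitely many edges, guards have constants at most $M$, and every $R_h$
consists of at most $k+1$ dates of $[\last(h)-M,\last(h)]$.

Suppose that a new location $h'$ is about to be created, and that for an earlier
location $h''$ some automorphism $\theta$ maps $(\Est(h''),\Mem(h''))$ to
$(\Est(h'),\Mem(h'))$, with corresponding dates assigned to the same clock. In
that case, direct the edge to $h''$ instead. As $V(h'\,\theta w)=V(h''w)$,
conditions (i)--(iii) of the correctness proof remain true with $\pi'\theta$ in
place of $\pi'$.

The construction terminates. The possible sets $\Mem(h)$ form finitely many orbits
and have finitely many clock assignments. Given $\Mem(h)$, the set $\Est(h)$ is a
union of orbits of pairs $(\ell,r)$ under the automorphisms that fix $\Mem(h)$.
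There are finitely many such orbits, because the finite dates in $r$ belong to
$[\last(h)-M_\Prod,\last(h)]$.

By the proof of Lemma~\ref{lem:def}, $\Est(h)$ is described by a formula. By
Lemma~\ref{lem:aut}(2), so are the conditions for deleting a date and for
redirecting an edge. The construction is thus effective, and
Proposition~\ref{prop:scope} concludes.
\end{proof}

\begin{rem}
If $\Prod$ has no internal action, then $\Est(h)$ is finite, and an automorphism
preserves it only by fixing each of its dates. The deletion rule keeps the most
recent available date of each phase needed, so by induction
$\Mem(h)\subseteq[\last(h)-M_\Prod,\last(h)]$. If this interval contains at most
$k$ dates of $h$, every trace $h\cdot t\in K\setminus\Acc$ with
$t-\last(h)\le M-M_\Prod$ is in the scope, however long $h$ is.
\end{rem}

\section{The number of clocks needed for exhaustiveness}
\label{sec:cost}

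Theorem~\ref{thm:main}(4) concerns test cases with prescribed verdicts. We now
compare all possible suites. Call a suite \emph{$n$-complete} if, for every
implementation having a fault of depth at most $n$ among its traces, some test
case of the suite rejects some trace of this implementation.

\begin{thm}\label{thm:cost}
Let $n\ge1$. The least $k$ such that every TAIO has an $n$-complete suite of test
cases with at most $k$ clocks is
\begin{enumerate}
\item[(a)] $\lfloor(2n+2)/3\rfloor$ if the test cases must be sound;
\item[(b)] $n$ if they must be sound and strict;
\item[(c)] $1$ if they must be sound and strict, but may use rational constants.
\end{enumerate}
The suites can be enumerated effectively, and the three lower bounds hold for
$\As$.
\end{thm}

The reason for (a) is as follows. To recognize one fault, a tester only has to
compare each new date with two earlier ones. After $i$ actions it has seen $i+1$
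dates and will need at most $2(n-i)$ of them. A strict tester must be ready for
every next output, and so it may have to keep them all.

\subsection{Upper bounds}
By Lemma~\ref{lem:aut}, an implementation with a fault has one of the same depth
with rational dates and $t_0=0$. These faults can be enumerated.

\begin{proof}[Proof of the upper bounds]
\textbf{(a)} Let $\sigma$ be such a fault, of depth $d\le n$. Let
$t_0\le\dots\le t_d$ be its dates, where $t_d$ is the date of the forbidden output
or the end of the forbidden delay. For $1\le j\le d$, the
$\{t_0,\dots,t_{j-1}\}$-cell of $t_j$ is a point $t_i+c$ or an interval
$(t_i+c,\,t_{i'}+c')$, with $i,i'<j$ and $c,c'\in\NN$. Let $\gamma_j$ be $x_i=c$ in
the first case and $x_i>c\wedge x_{i'}<c'$ in the second. Here $x_i$ is reset by
the $i$th action and $x_0$ is never reset. By induction on $j$, a sequence of
dates satisfies $\gamma_1,\dots,\gamma_j$ if and only if it lies in the orbit of
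$(t_0,\dots,t_j)$.

The test case is a path without invariants that reads the actions of $\sigma$
under these guards. For a forbidden output, its last location is $\Fail$. For a
forbidden delay, the states of its last location that satisfy $\gamma_d$ are
$\Fail$. All other states of the path are $\None$, and outputs that do not match
the path lead to an $\Inconc$ sink. This test case rejects $\sigma$. It is sound,
because every failed trace has a prefix in the orbit of $\sigma$.

After $i$ actions, the only clocks needed are those among $x_0,\dots,x_i$ that
occur in $\gamma_{i+1},\dots,\gamma_d$. Their number is at most
\[
\min\{i+1,\;2(d-i)\}\le\frac{2(i+1)+2(d-i)}{3}\le\frac{2n+2}{3}.
\]
Reusing the clocks that are no longer needed gives the bound.

\textbf{(b)} Take the test cases $\TC_{n,T}$, $T\ge1$, generated without a purpose.

\textbf{(c)} For $q\ge1$, multiply all constants of $\A$ by $q$. For this
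automaton, without a purpose, let $Z$ consist of the traces of $Z_{n,T}$ whose
actions all occur in $t_0+\NN$. This is a definable scope. If all dates of $h$ have
the same phase, $h$ has at most one essential phase by Lemma~\ref{lem:supp}.
Otherwise no trace $h\cdot t$ is in $Z$, and $(*)$ gives the same conclusion. By
Theorem~\ref{thm:real}, a test case with at most one clock realizes $V_Z$.

Divide its constants by $q$. The proof of Proposition~\ref{prop:scope} shows that
the result is sound and strict for $\A$. As in Theorem~\ref{thm:main}(3), it
rejects every fault of depth at most $n$ and duration at most $T/q$ whose dates
lie in $\frac1q\NN$. Letting $q$ and $T$ vary gives an $n$-complete suite.
\end{proof}

\subsection{Lower bounds}
The automaton $\As$ is a conformant implementation of itself, so a sound test
case gives the verdict $\Fail$ to none of its traces.

Let $O_m$ be the set of histories $t_0(a,t_1)\cdots(a,t_{m-1})$ with
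$t_0<\dots<t_{m-1}<t_0+1$. It is a single orbit, so a test case that reads one of
them reads all of them along the same edges. We say that the test case
\emph{stores} the index $j$ if, after such a history, one of its clocks was last
reset at $t_j$. Distinct indices are stored by distinct clocks.

Consider a history
\begin{equation}\label{eq:fault}
g=h\,(a,u_1)\cdots(a,u_{l-1})(b,u_l),\qquad h\in O_m,\quad
t_0+1<u_1<\dots<u_l<t_0+2,
\end{equation}
in which no $u_i-1$ is a date of $h$. By Example~\ref{ex:spec}, $g$ is a fault of
depth $m-1+l$. Let $\Imp_g$ be the path automaton, without invariants, that emits
the actions of $g$ under the guards $\gamma_j$ of the previous proof. It is an
implementation, and its traces are the $\pi g_i\cdot t$. With the conventions
$t_{-1}=t_0$ and $t_m=t_0+1$, call $j\in\{0,\dots,m-1\}$ \emph{exposed} if
$t_{j-1}<u_i-1<t_{j+1}$ for some $i$.

\begin{lem}\label{lem:store}
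If $\TC$ is sound for $\As$ and $\Imp_g$ fails $\TC$, then $\TC$ stores every
exposed index.
\end{lem}

\begin{proof}
The failed trace is not a trace of $\As$, so it has the form $\pi g\cdot s$. Since
$\pi g$ also has the form~\eqref{eq:fault}, with the same exposed indices, we may
assume that it is $g\cdot s$. Suppose that $j$ is exposed by $u_i$ and is not
stored. Let $h'$ and $g'$ be obtained from $h$ and $g$ by replacing $t_j$ with
$u_i-1$. Then $h'\in O_m$, so $h$ and $h'$ are read along the same edges. No clock
was last reset at the modified date, so both runs are in the same state at date
$u_1$. Hence $g'\cdot s$ has verdict $\Fail$. But $g'$ has two dates at
distance~$1$, so $g'\cdot s\in\Traces(\As)$. This contradicts soundness.
\end{proof}

\begin{lem}\label{lem:strict}
Let $\TC$ be sound and strict for $\As$, let $h\in O_n$, and let $u>t_{n-1}+1$. If
$h\cdot t$ has verdict $\None$ for all $t\in[t_0+1,u]$, then $\TC$ has at least $n$
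clocks.
\end{lem}

\begin{proof}
For $0\le j<n$, choose $u'\le u$ with $t_j<u'-1<t_{j+1}$. The output $b$ is enabled
after $h\cdot u'$, so the fault $g=h(b,u')$ is a trace of both $\TC$ and $\Imp_g$.
By strictness $\Imp_g$ fails $\TC$, and by Lemma~\ref{lem:store} the index $j$ is
stored.
\end{proof}

\begin{proof}[Proof of the lower bounds]
\textbf{(a)} Let $m=\lfloor(2n+2)/3\rfloor$ and $l=\lceil m/2\rceil$.
In~\eqref{eq:fault}, choose $u_i-1\in(t_{2i-2},t_{2i-1})$ for $1\le i\le l$. All
$m$ indices are exposed, and the depth of $g$ is $\lceil3m/2\rceil-1\le n$. By
Lemma~\ref{lem:store}, a sound test case that $\Imp_g$ fails has at least $m$
clocks.

\textbf{(b)} Let $g=h(b,u)$ with $h\in O_n$ and $t_{n-1}+1<u<t_0+2$. This fault has
depth $n$. Suppose that a sound and strict test case rejects a trace of $\Imp_g$.
As in Lemma~\ref{lem:store}, we may assume that this trace is $g\cdot s$. Its
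prefixes $h\cdot t$, $t\le u$, are traces of $\As$, so their verdict is not $\Fail$
and must be $\None$. Lemma~\ref{lem:strict} applies.

\textbf{(c)} A test case without clocks has no constants, so it is excluded by (a)
for $n=1$.
\end{proof}

\begin{cor}\label{cor:imp}
\begin{enumerate}
\item With integer constants, every sound and exhaustive suite for $\As$ uses
unboundedly many clocks. In particular it is infinite.
\item For $\As$ and the purpose ``$b$ is emitted'', no sound and strict test case
has verdict $\None$ on all of $K\setminus\Acc$.
\item With rational constants, every TAIO has a sound, strict and exhaustive suite
of test cases with at most one clock.
\end{enumerate}
\end{cor}

\begin{proof}
The proof of the lower bound (a) only assumes that $\Imp_g$ fails the test case,
which gives (1). In (2), the set $K\setminus\Acc$ consists of all traces without
$b$, so Lemma~\ref{lem:strict} would apply for every $n$. For (3), take the union
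over $n$ of the suites of Theorem~\ref{thm:cost}(c).
\end{proof}

\section{Discussion and related work}
\label{sec:discuss}

\subsection*{Limits of the results}
Our theorems concern a new generation procedure, and we do not claim that the
game of~\cite{BJSK12} is itself exhaustive in general. When that game is exact, it
yields one test case that follows the purpose forever, whereas ours may stop at
the horizon or when their resources run out. Corollary~\ref{cor:imp}(2) shows that
such stops cannot be avoided for all specifications. For the minimization of
clocks and for the periodic verdict sets, we prove computability but no complexity
bound.

As in~\cite{BJSK12}, exhaustiveness means that a failing execution exists, and not
that the tester can force it. This matters for the one-clock test cases of
Theorem~\ref{thm:cost}(c), which stop as soon as an output leaves their time grid.
The test cases of Theorem~\ref{thm:main}(3) reject every fault within the horizon,
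whatever its real dates.

\subsection*{Related work}
Unfolding an automaton with a fresh clock at each step, then discarding useless
clocks and folding the result, is the method of Baier, Bertrand, Bouyer and
Brihaye~\cite{BBBB09}. A fresh clock per action is also the idea behind the
extension of exhaustiveness indicated in~\cite{BJSK12}. Lorber et
al.~\cite{LRNA15} determinize up to a given number of actions, with no bound on
time, for automata without internal cycles. We allow such cycles, at the price of
a bound on time. Andr\'e, D\'epernet and Lefaucheux~\cite{ADL24} decide language
inclusion for a bounded number of observations, in order to verify opacity, by
encoding classes of timed words as untimed words.

Boja\'nczyk and Lasota~\cite{BL12} use timed automorphisms to minimize automata in
a model that extends timed automata. Clemente, Lasota and
Pi\'orkowski~\cite{CLP20} use supports to characterize the languages of one-clock
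automata without internal actions that are accepted by a deterministic automaton
which has $k$ clocks and resets one on every edge. Theorems~\ref{thm:real}
and~\ref{thm:cycles} adapt these ideas. Once a deterministic automaton is
available, its number of clocks can also be minimized by known
procedures~\cite{CLP20,GNA14}. Theorem~\ref{thm:real} gives the minimum directly
in terms of the verdicts, and its lower bound holds for arbitrary partitions of
the states.

\section{Conclusion}

Sound, strict, precise and exhaustive off-line testing is possible for every TAIO.
A specification that cannot be determinized may require an infinite suite, and
Theorem~\ref{thm:cost} gives the exact worst-case growth of the number of clocks
with the depth of the faults. Two directions remain open. One is to compute
supports symbolically, with zones in place of cells. The other is to combine these
test cases with the control strategies of~\cite{HJM18}, which at present rely on
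exact determinization.

\end{document}
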